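\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\XN}{\overline{\boldsymbol{X}}_N}
\newcommand{\XK}{\overline{X}}
\newcommand{\tG}{\widetilde{G}}
\begin{document}

\title{Sharp and Time-Uniform Convergence\\ of the Square Root Ensemble Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unbiased square root ensemble filter applies the Kalman recursion to the
mean and covariance of a sample of size $N$. For a linear model, it is known
to converge to the Kalman filter in $L^p$ at the rate $1/\sqrt N$, with a
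constant that depends on the time and the model. For a Gaussian initial
ensemble, we determine the $L^p$ errors of the mean and the covariance up to
factors that depend on $p$ only. The estimates hold at every time and for
every linear model in a Hilbert space, provided that an explicit effective
ensemble size exceeds a multiple of $p$. This condition cannot be dropped.
When the degrees of freedom for signal stay bounded, the rate $1/\sqrt N$
holds uniformly in time, relative to the statistics of the Kalman filter, above
a sharp threshold for $N$. For other initial distributions, we give the minimal
moment condition, bounds uniform in time, and a necessary and sufficient
condition for a bound on the mean that is uniform over all models.
\end{abstract}

\section{Introduction}

Ensemble Kalman filters estimate the state of a large system from observations
by evolving a collection of $N$ model states in place of a covariance matrix.
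In an unbiased square root filter, the update of this ensemble is
deterministic, and its mean and covariance obey the Kalman formulas exactly.
If the model is linear, the only source of error is therefore the sampling of
the initial ensemble. The question is what becomes of this error after many
forecasts and analyses.

Convergence as $N\to\infty$ at a fixed time was proved for the filter with
perturbed data in \cite{LMT,MCB}. For the square root filter, Kwiatkowski and
Mandel \cite[Theorem 6.1]{KM} bounded the $L^p$ errors of the mean and the
covariance at time $k$ by $\const(p,k)/\sqrt N$, in a Hilbert space, for an
initial distribution with all moments. Their induction doubles the exponent
and enlarges the constant in every step. Al-Ghattas and Sanz-Alonso \cite{AS}
obtained bounds in terms of the effective rank for Gaussian ensembles and
finitely many steps. Del Moral, Nasri, and R\'emillard \cite{DNR} proved
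estimates uniform in time for a stochastic filter with $N$ larger than the
state dimension. The closest result is due to Cheng, Sanz-Alonso, and Waniorek
\cite{CSW}. They bound the errors of the square root filter at all times
simultaneously, with high probability, for a Gaussian ensemble and a finite
dimensional model that is autonomous, hyperbolic, and detectable. Their
constants depend on the model, and $N$ must exceed a multiple of the effective
rank of the initial covariance plus the dimension of the unstable subspace.

In this paper, we find the order of the errors themselves, with no assumption
of stability, observability, or autonomy. A Gaussian ensemble behaves like the
Kalman filter with the initial covariance reduced by an explicit factor
$\theta$, perturbed by the sampling error of an ensemble of an effective size
$\nu$. Theorem \ref{thm:main} expresses this by upper and lower bounds that
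differ by a factor $C\sqrt p$, with an absolute constant $C$, whenever
$\nu\ge Cp$. It includes ensembles too small to approximate the Kalman filter.
The simplest consequence concerns data generated by the model. If $\delta$ is
the number of degrees of freedom for signal of all data assimilated so far and
$N\ge2\delta+C$, then the mean square difference of the two state estimates
satisfies
\[
c\,\frac{1+\delta}{N}\Tr W\le \E|\XN-\XK|^2\le C\,\frac{1+\delta}{N}\Tr W ,
\]
where $W\le Q$ is the part of the Kalman covariance $Q$ inherited from the
initial distribution. Theorem \ref{thm:uniform} gives convergence uniform in
time when $\delta$ stays bounded, as soon as $N>r+2p$, where $r$ counts the
directions that the data determine exactly in the limit. Theorem
\ref{thm:general} treats general initial distributions and contains the
convergence result of \cite{KM} under the minimal moment condition. The
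matching lower bounds are proved for Gaussian ensembles only. As in \cite{KM},
there is no model noise and no localization.

The analysis starts from the known fact that, without model noise, all steps
combine into one update of the initial statistics; see, e.g., \cite{Boc}. This
update is a ridge regression with random features. The equation for $\theta$
is the Marchenko--Pastur equation, which defines the effective ridge in
\cite{Jac}. Dimension-free approximations of this type appear in
\cite{CM,DLM,MS}, with errors that depend on the spectrum and the
regularization. Here the spectrum may become arbitrarily spread as time goes
on, so we need absolute constants. We obtain them by observing that an analysis
variance is too large only if a random subspace meets a certain elliptic cone.
The probability of that event is estimated by the method of conic intrinsic
volumes from \cite{ALMT,MT}. At time zero, our covariance estimate reduces to
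that of Koltchinskii and Lounici \cite{KL}. The observation that an ensemble
can extract at most $N-1$ degrees of freedom for signal is taken from Hotta
and Ota \cite{HO}.

Section \ref{sec:notation} fixes the notation and quotes two known results.
Section \ref{sec:filters} defines the filters and solves their recursion.
Section \ref{sec:continuity} estimates the dependence of the solution on a
general initial ensemble, and Section \ref{sec:lln} proves two-sided laws of
large numbers for a Gaussian one. The main results are in Section
\ref{sec:convergence}.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Norms and constants}

The state space $V$ and the data spaces are real separable Hilbert spaces, of
finite or infinite dimension. We write $|\cdot|$ for the vector norm and the
operator norm, $|\cdot|_{\HS}$ for the Hilbert--Schmidt norm, and
$u\otimes v$ for the operator $w\mapsto u\langle v,w\rangle$. By $R>0$ we mean
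that $R$ is symmetric and bounded below by a positive multiple of $I$. For
random elements, $\|X\|_p=(\E|X|^p)^{1/p}$ and $\Var X=\E|X-\E X|^2$.

Throughout, $2\le p<\infty$. The letters $c$ and $C$ denote positive
\emph{absolute} constants, which may change from line to line, and $a\asymp b$
means $cb\le a\le Cb$. Other constants are written as $\const$. We often use
Minkowski's inequality in the form
\begin{equation}\label{eq:mink}
\Big\|\Big(\sum_i\xi_i^2\Big)^{1/2}\Big\|_p\le\Big(\sum_i\|\xi_i\|_p^2\Big)^{1/2},
\end{equation}
and the concentration inequality for a standard Gaussian vector $z$ \cite{BLM},
\begin{equation}\label{eq:gauss}
\|Az\|_p\le|A|_{\HS}+C\sqrt p\,|A|.
\end{equation}

\subsection{Two known results}

The first is a law of large numbers \cite[Theorems 5.2 and 5.3]{KM}. Sample
covariances are normalized by $N$.

\begin{lemma}\label{lem:KM}
Let $\zeta\in L^{2p}$ be a centered random element of a separable Hilbert
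space. The mean $\overline\zeta_N$ and the covariance $S_N$ of an i.i.d.\
sample of size $N$ satisfy
\[
\|\overline\zeta_N\|_{2p}\le\frac{\const(p)}{\sqrt N}\|\zeta\|_{2p},\qquad
\big\||S_N-\operatorname{Cov}\zeta|_{\HS}\big\|_p\le\frac{\const(p)}{\sqrt N}\|\zeta\|_{2p}^2 .
\]
\end{lemma}

The second consists of the conic Crofton formula \cite[Section 5]{ALMT} and a
case of the conic Steiner formula \cite[Corollary 3.2]{MT}.

\begin{lemma}\label{lem:cone}
Let $\mathcal C\subset\R^l$ be a closed convex cone that is not a subspace,
with the conic intrinsic volumes $v_0,\dots,v_l\ge0$, and put $v_i=0$ for
$i>l$. Let $\mathcal U$ be a uniformly distributed subspace of dimension $n$,
$1\le n<l$, let $z$ be a standard Gaussian vector, and let $s>0$. Then
\[
\PP(\mathcal U\cap\mathcal C\ne\{0\})=2\sum_{i\ge0}v_{l-n+1+2i},\qquad
\E e^{-s\operatorname{dist}^2(z,\mathcal C)/2}=\sum_{i=0}^l v_i(1+s)^{-(l-i)/2}.
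\]
In particular,
\begin{equation}\label{eq:cone}
\PP(\mathcal U\cap\mathcal C\ne\{0\})\le2(1+s)^{(n-1)/2}\,
\E e^{-s\operatorname{dist}^2(z,\mathcal C)/2}.
\end{equation}
\end{lemma}

\section{Definitions and basic properties of the filters}\label{sec:filters}

At each time $k\ge1$, we are given a model $X\mapsto M^{(k)}X+b^{(k)}$, an
observation operator $H^{(k)}$, a data error covariance $R^{(k)}>0$, and a data
vector $d^{(k)}$. All operators are bounded, and the data are not random unless
stated otherwise. The initial state $X^{(0)}\in L^2$ has mean $\mu$ and
covariance $B$, which is of trace class.

\begin{algorithm}[Kalman filter]\label{alg:kf}
Start from $(\XK,Q)=(\mu,B)$. At time $k$, with the superscripts $(k)$
omitted, form
\[
\XK^{\rm f}=M\XK+b,\qquad Q^{\rm f}=MQM^*,\qquad K=Q^{\rm f}H^*(HQ^{\rm f}H^*+R)^{-1},
\]
and replace $(\XK,Q)$ by $(\XK^{\rm f}+K(d-H\XK^{\rm f}),\ (I-KH)Q^{\rm f})$.
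\end{algorithm}

\begin{algorithm}[Unbiased square root filter]\label{alg:srf}
Start from independent copies $X_1,\dots,X_N$ of $X^{(0)}$. At time $k$, apply
the model to every member. Then replace the ensemble by one whose mean and
covariance result from the update in Algorithm \ref{alg:kf}, with the sample
mean and covariance of the forecast in place of $\XK^{\rm f}$ and $Q^{\rm f}$.
\end{algorithm}

Let $\mu+h$ and $B_N$ be the mean and covariance of the initial ensemble.
Because the model is linear, the analysis ensemble mean $\XN$ and covariance
$Q_N$ are those of the Kalman recursion started from $(\mu+h,B_N)$
\cite[Section 3]{KM}. From now on, $\XK$, $Q$, $\XN$, and $Q_N$ refer to the
analysis at time $k$, and the time index is shown only where it is needed.

Let $x^{(0)}=\mu$, $x^{(j)}=M^{(j)}x^{(j-1)}+b^{(j)}$,
$\Phi^{(j)}=M^{(j)}\cdots M^{(1)}$, and $\Phi=\Phi^{(k)}$. Collect the
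observations in the block columns $G=(G_j)_{j=1}^k$ and $y=(y_j)_{j=1}^k$,
\[
G_j=(R^{(j)})^{-1/2}H^{(j)}\Phi^{(j)},\qquad
y_j=(R^{(j)})^{-1/2}(d^{(j)}-H^{(j)}x^{(j)}).
\]
For $k=0$, we take $\Phi=I$, $G=0$, and $y=0$.

\begin{lemma}\label{lem:closed}
The Kalman recursion started from $(\mu+h,S)$, $S\ge0$, gives at time $k$ the
mean $x^{(k)}+\Phi h_k$ and the covariance $\Phi S_k\Phi^*$, where
\[
h_k=(I+SG^*G)^{-1}(h+SG^*y),\qquad S_k=(I+SG^*G)^{-1}S .
\]
\end{lemma}

\begin{proof}
The inverse exists and equals $I-SG^*(I+GSG^*)^{-1}G$, and
$S_k=S^{1/2}(I+S^{1/2}G^*GS^{1/2})^{-1}S^{1/2}\ge0$. If the claim holds at time
$k-1$, one step of Algorithm \ref{alg:kf} gives statistics of the stated form
with
\[
(I+S_{k-1}G_k^*G_k)h_k=h_{k-1}+S_{k-1}G_k^*y_k,\qquad
(I+S_{k-1}G_k^*G_k)S_k=S_{k-1}.
\]
Multiply both equations on the left by $I+S\sum_{j<k}G_j^*G_j$.
\end{proof}

Let $t_1\ge t_2\ge\dots\ge0$ be the eigenvalues of the trace class operator
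$T=B^{1/2}G^*GB^{1/2}$. The number of \emph{degrees of freedom for signal} is
\[
\delta=\sum_j\frac{t_j}{1+t_j}\le\dim V .
\]
For $\theta>0$, let $\XK_\theta$ and $Q_\theta$ be the statistics of the Kalman
filter started from $(\mu,\theta B)$, and put
\[
F_\theta=\Phi(I+\theta BG^*G)^{-1},\quad W_\theta=F_\theta BF_\theta^*,\quad
u_\theta=\theta(I+\theta T)^{-1}B^{1/2}G^*y,\quad J_\theta=|u_\theta|^2 .
\]
The subscript is omitted when $\theta=1$. With $L=\Phi B^{1/2}$, Lemma
\ref{lem:closed} gives
\begin{equation}\label{eq:theta}
\XK_\theta=x^{(k)}+Lu_\theta,\qquad Q_\theta=\theta L(I+\theta T)^{-1}L^*,\qquad
W_\theta=L(I+\theta T)^{-2}L^* .
\end{equation}
In particular, $W\le Q$. The operator $F$ is the product of the operators
$(I-KH)M$ of the individual steps, so $W$ is the initial covariance transported
by the error dynamics of the Kalman filter. The number $J$ is the squared size
of the correction that the data make to the initial state, measured in the
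metric given by $B^{-1}$.

\section{Continuity with respect to the initial ensemble}\label{sec:continuity}

In this section, the initial distribution is general. We assume $W\ne0$, since
otherwise $L=0$ and the two filters agree almost surely.

\subsection{Pointwise bounds}

Put $E=B_N-B$ and
\[
\Sigma=I+GBG^*,\qquad \tG=\Sigma^{-1/2}G,\qquad w=G^*\Sigma^{-1}y .
\]
Then $\tG B\tG^*=I-\Sigma^{-1}$ has trace $\delta$, and
$\langle w,Bw\rangle=J$. Define
\[
\Theta=I+\tG E\tG^*=\Sigma^{-1}+\tG B_N\tG^*,\qquad
\gamma=\max\{1,|\Theta^{-1}|\}\le1+t_1 .
\]
The operator $Uv=(Fv/\sqrt{\Tr W},\ \langle w,v\rangle/\sqrt{1+J})$ from $V$ to
$V\oplus\R$ satisfies $1\le\Tr UBU^*\le2$. We measure the sampling error by
\[
\varepsilon=|UEU^*|+|\tG EU^*|,\qquad \eta=|Uh|+|\tG h| .
\]

\begin{lemma}\label{lem:pointwise}
For every realization of the initial ensemble,
\begin{align*}
|\XN-\XK|&\le C\gamma\,(\varepsilon+\eta+\eta^2)\sqrt{(1+J)\Tr W},\\
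|Q_N-Q|&\le C\min\big\{\gamma\varepsilon\Tr W,\ (\varepsilon+1_{\{\gamma>6\}})\Tr Q\big\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $F_N=\Phi(I+B_NG^*G)^{-1}$. From Lemma \ref{lem:closed} and
$G^*y=(I+G^*GB)w$,
\begin{equation}\label{eq:diff}
\XN-\XK=F_N(h+Ew),\qquad Q_N-Q=F_NEF^* .
\end{equation}
Since $I+B_NG^*G=(I+E\tG^*\tG)(I+BG^*G)$, we have
\begin{equation}\label{eq:FN}
F_N=F-FE\tG^*\Theta^{-1}\tG .
\end{equation}
Let $\beta=|\Theta^{-1/2}\tG EU^*|$. Clearly $\beta\le\sqrt\gamma\,\varepsilon$.
Treating $B_N$ and $B$ separately, and using
$|\Theta^{-1/2}\tG B_N^{1/2}|\le1$ and $|\tG B^{1/2}|\le1$, we also get
$\beta\le\sqrt{2+\varepsilon}+\sqrt{2\gamma}$. The first bound for
$\varepsilon\le1$ and the second for $\varepsilon>1$ give
$\beta^2\le10\gamma\varepsilon$. By (\ref{eq:diff}) and (\ref{eq:FN}),
\[
|\XN-\XK|\le(\eta+\varepsilon+\beta\sqrt\gamma\,\eta+\beta^2)\sqrt{(1+J)\Tr W},
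\qquad |Q_N-Q|\le(\varepsilon+\beta^2)\Tr W .
\]
This proves all claims except the last one in the case $\gamma>6$. That case
follows from $-Q\le Q_N-Q\le FEF^*$, where the upper bound comes from
(\ref{eq:diff}) and (\ref{eq:FN}).
\end{proof}

\subsection{$L^p$ bounds}

For $q\ge2$, let $\kappa_q\in[1,\infty]$ be the smallest number such that
\[
\|\langle v,X^{(0)}-\mu\rangle\|_q\le\kappa_q\langle v,Bv\rangle^{1/2}
\quad\text{for all }v\in V .
\]
For a Gaussian distribution, $\kappa_q\le C\sqrt q$. In finite dimension,
$\kappa_q<\infty$ just means that $X^{(0)}\in L^q$.

Let $\zeta=(U(X^{(0)}-\mu),\ (1+\delta)^{-1/2}\tG(X^{(0)}-\mu))$. Then
$1\le\E|\zeta|^2\le3$, and Lemma \ref{lem:KM} and (\ref{eq:mink}) give
\begin{equation}\label{eq:eps}
\|\varepsilon\|_p+\|\eta\|_{2p}\le\const(p)\,\|\zeta\|_{2p}^2\sqrt{\frac{1+\delta}N},
\qquad \|\zeta\|_{2p}^2\le3\kappa_{2p}^2 .
\end{equation}
It remains to control $\gamma$. The next lemma uses a standard argument for
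lower bounds on sample covariances, cf.\ \cite{KMe}.

\begin{lemma}\label{lem:gamma-tail}
If $N\ge C\kappa_4^4(1+\delta)$, then $\PP(\gamma>6)\le\exp(-cN/\kappa_4^8)$.
\end{lemma}

\begin{proof}
Let $m=\lfloor N/2\rfloor\ge N/3$. The vectors
$\xi_i=\tG(X_{2i}-X_{2i-1})/\sqrt2$, $i\le m$, are i.i.d.\ and centered, with
covariance $I-\Sigma^{-1}$, and
\begin{equation}\label{eq:pairs}
\tG B_N\tG^*\ge\frac1N\sum_{i=1}^m\xi_i\otimes\xi_i .
\end{equation}
Let $f(s)=\min\{s^2,16\kappa_4^4\}$. For $|a|\le1$, we have
$\E\langle a,\xi_1\rangle^4\le4\kappa_4^4$, and so
$\E f(\langle a,\xi_1\rangle)\ge\E\langle a,\xi_1\rangle^2-1/4$. By
symmetrization and contraction \cite[Chapter 11]{BLM}, the random variable
\[
\sup_{|a|\le1}\Big(\E f(\langle a,\xi_1\rangle)-\frac1m\sum_{i=1}^m f(\langle a,\xi_i\rangle)\Big)
\]
has mean at most $C\kappa_4^2\sqrt{\delta/m}\le1/8$. By the bounded differences
inequality, it exceeds $1/4$ with probability at most $\exp(-cN/\kappa_4^8)$.
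When it does not, every unit vector $a$ satisfies
$3\langle a,\Theta a\rangle\ge\langle a,\Sigma^{-1}a\rangle+\E\langle a,\xi_1\rangle^2-1/2=1/2$.
\end{proof}

Moments of $\gamma$ require the \emph{small ball condition}, whose role in
least squares is explained in \cite{Mou}: there are $K_0,\alpha>0$ such that
\begin{equation}\label{eq:sb}
\PP\big(|\langle v,X^{(0)}\rangle-x|\le s\big)\le K_0s^\alpha
\quad\text{whenever }\langle v,Bv\rangle=1,\ x\in\R,\ s>0 .
\end{equation}

\begin{lemma}\label{lem:gamma-moment}
Let $q\ge2$ and $\kappa_{8q}<\infty$, and assume (\ref{eq:sb}). Then
$\|\gamma\|_q\le\const$ for $N\ge\const\,(1+\delta)$, where the constants
depend only on $q$, $\kappa_{8q}$, $K_0$, and $\alpha$.
\end{lemma}

\begin{proof}
We have $\|\gamma\|_q\le6+\|\gamma\|_{2q}\PP(\gamma>6)^{1/(2q)}$. By Lemma
\ref{lem:gamma-tail}, it is enough to bound $\|\gamma\|_{2q}$ by a polynomial
in $N$. Let $\Pi$ be the spectral projection of $I-\Sigma^{-1}$ for the
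eigenvalues above $1/2$. Its rank $\rho$ is at most $2\delta$. If $\rho=0$, then
$\gamma\le2$. Otherwise, let $S=\tG B_N\tG^*$, and let $\lambda$ be the least
eigenvalue of $\Pi S\Pi$ on the range of $\Pi$. For any $a$,
\[
|a-\Pi a|^2\le2\langle a,\Theta a\rangle,\qquad
\sqrt\lambda\,|\Pi a|\le\langle a,\Theta a\rangle^{1/2}+|S|^{1/2}|a-\Pi a| .
\]
Hence $\gamma\le C(1+|S|)(1+1/\lambda)$, and
$\|S\|_{4q}\le\|\Tr S\|_{4q}\le\kappa_{8q}^2\delta$.

Arrange the vectors $\Pi\xi_i$ from (\ref{eq:pairs}) as the columns of
$g=\lfloor m/\rho\rfloor$ independent $\rho\times\rho$ matrices
$A_1,\dots,A_g$. By (\ref{eq:sb}), the distance of a column of $A_1$ from the
span of the other columns is at most $s$ with probability at most
$K_0(2s)^\alpha$. The reciprocals of these distances are the lengths of the
rows of $A_1^{-1}$, so $\E|A_1^{-1}|^{\alpha/2}\le\const\rho^{1+\alpha/4}$. By
(\ref{eq:pairs}),
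$N\lambda\ge\sum_i|A_i^{-1}|^{-2}\ge\prod_i|A_i^{-1}|^{-2/g}$. The assumption
on $N$ ensures $g\ge16q/\alpha$, and then
\[
\|1/\lambda\|_{4q}\le N\big(\E|A_1^{-1}|^{8q/g}\big)^{g/(4q)}
\le N\big(\E|A_1^{-1}|^{\alpha/2}\big)^{4/\alpha}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{$L^p$ laws of large numbers for a Gaussian analysis}\label{sec:lln}

This section concerns a single random matrix. Let $\omega>0$, let $T\ge0$ be
any $l\times l$ matrix, and let $Z$ be an $l\times n$ matrix of independent
standard Gaussian variables. Put
\[
\Gamma=(\omega I+Z^*TZ)^{-1},\qquad P=Z\Gamma Z^*,\qquad
\Lambda=(I+T)^{-1},\qquad D=I-\Lambda=T\Lambda .
\]
We study the symmetric matrix $\Delta$ defined by
\begin{equation}\label{eq:Delta}
P=\Lambda+\Lambda\Delta\Lambda,\qquad\text{so that}\qquad I-PT=\Lambda(I-\Delta D).
\end{equation}
Let
\[
\nu=\omega+\Tr D\Lambda,\qquad
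\psi(b)=\omega(e^b-1)+\log\det\big(I+(e^b-1)D\big)-nb .
\]
We call $(n,\omega,T)$ \emph{balanced} if $|\omega+\Tr D-n|\le1$. Below, $A$ is
any nonrandom operator from $\R^l$ to a Hilbert space.

\subsection{Upper bounds}

All of the Gaussian estimates rest on the following tail bound, which needs no
assumption on $n$, $\omega$, or $T$.

\begin{lemma}\label{lem:tail}
For every unit vector $a$, every $b>0$, and either choice of sign,
\[
\PP\big(\pm\langle a,\Delta a\rangle>2(e^b-1)\big)\le3\exp\Big(-\frac{b+\psi(\pm b)}2\Big).
\]
\end{lemma}

\begin{proof}
We first prove the statement for $\omega=0$, $T>0$, and $l>n$. In this case,
the range $\mathcal U$ of $Z$ is a uniformly distributed subspace of dimension
$n$, and $T^{1/2}PT^{1/2}$ is the orthogonal projection on
$T^{1/2}\mathcal U$. Therefore
\[
\langle v,Pv\rangle=\max_{0\ne w\in\mathcal U}\frac{\langle v,w\rangle^2}{\langle w,Tw\rangle}.
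\]
Put $s=e^b-1$, $v=\Lambda^{-1}a$,
$x_\tau=\tau\langle v,(I+\tau T)^{-1}v\rangle$, and $x=x_1+2s$. The event
$\langle a,\Delta a\rangle>2s$ is the event $\langle v,Pv\rangle>x$. It implies
that $\mathcal U$ contains a nonzero vector of the closed convex cone
\[
\mathcal C=\{w:\langle v,w\rangle\ge\sqrt x\,|T^{1/2}w|\}.
\]
We may assume $\mathcal C\ne\{0\}$. Since $\mathcal C$ contains no line, it is
then not a subspace.

Let $T_x=T-v\otimes v/x$. A computation in the eigenbasis of $T$ gives
$x_{1+s}-x_1=s\langle a,(I+sD)^{-1}a\rangle\le s$, hence $x-x_{1+s}\ge s$.
For $\tau=1$ and $\tau=1+s$, it follows that $I+\tau T_x>0$, and
\[
\det(I+\tau T_x)=(1-x_\tau/x)\det(I+\tau T).
\]
Because $\langle w,T_xw\rangle\le0$ on $\mathcal C$,
\[
\operatorname{dist}^2(z,\mathcal C)\ge\min_{w\in\R^l}\big(|z-w|^2+\langle w,T_xw\rangle\big)
=\langle z,T_x(I+T_x)^{-1}z\rangle .
\]
Integration with respect to a standard Gaussian $z$ yields
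\[
\big(\E e^{-s\operatorname{dist}^2(z,\mathcal C)/2}\big)^2
\le\frac{\det(I+T_x)}{\det(I+(1+s)T_x)}
=\frac{x-x_1}{x-x_{1+s}}\cdot\frac1{\det(I+sD)}\le\frac2{\det(I+sD)} .
\]
Together with (\ref{eq:cone}), this proves the bound with the plus sign.

For the minus sign, replace $(\mathcal U,T,n)$ by
$(\mathcal U^\perp,T^{-1},l-n)$ and mark the resulting objects by a prime. Then
$\Lambda'=D$, $D'=\Lambda$, and $\psi'(b)=\psi(-b)$. The subspaces
$T^{1/2}\mathcal U$ and $T^{-1/2}\mathcal U^\perp$ are orthogonal complements,
so $P'=T-TPT=D-D\Delta D$. Thus $\Delta'=-\Delta$, and the bound just proved
applies.

Finally, let $\omega>0$ and $T\ge0$. Apply the special case to
$(T+m^{-1}I)\oplus(\omega/m)I_m$ and $a\oplus0$, with $m$ independent Gaussian
rows appended to $Z$. As $m\to\infty$, the corresponding values of
$\langle a,\Delta a\rangle$ converge almost surely to the original one by the
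law of large numbers, and the functions $\psi$ converge pointwise. Fatou's
lemma gives the result.
\end{proof}

We will use the function
\begin{equation}\label{eq:phi}
\phi(b)=e^{-b}-1+b\ge\tfrac13\min\{b,b^2\},\qquad b\ge0 .
\end{equation}

\begin{lemma}\label{lem:moments}
Let $(n,\omega,T)$ be balanced and $\nu\ge24p$. Then, for any nonrandom matrix
$A'$ with $l$ rows,
\begin{gather}
\big\||A\Delta A'|_{\HS}\big\|_p\le C\sqrt{p/\nu}\,|A|_{\HS}|A'|_{\HS},\label{eq:HS}\\
\|\Tr\Gamma-1\|_p+\|n\Gamma_{nn}-1\|_p\le C\sqrt{p/\nu},\qquad
\|\Gamma\|_p\le C/\nu .\label{eq:Gamma}
\end{gather}
\end{lemma}

\begin{proof}
The function $\psi$ vanishes at zero, and its derivative there is
$\omega+\Tr D-n\in[-1,1]$. If $\pi_j$ are the eigenvalues of $D$, its second
derivative is
\[
\omega e^b+\sum_j\frac{\pi_j(1-\pi_j)e^b}{(1-\pi_j+\pi_je^b)^2}\ge\nu e^{-|b|}.
\]
Hence $b+\psi(\pm b)\ge\nu\phi(b)$ for $b>0$. By Lemma \ref{lem:tail}, for a
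unit vector $a$, the variable $\xi=\log(1+|\langle a,\Delta a\rangle|/2)$
satisfies $\PP(\xi>b)\le6\exp(-\nu\min\{b,b^2\}/6)$. Integration gives
$\|\xi\|_{2p}\le C\sqrt{p/\nu}$ and $\E e^{2p\xi}\le e^{2p}+6$. Since
$|\langle a,\Delta a\rangle|\le2\xi e^\xi$, we obtain
$\|\langle a,\Delta a\rangle\|_p\le C\sqrt{p/\nu}$. By polarization,
$\|\langle a,\Delta a'\rangle\|_p\le C\sqrt{p/\nu}\,|a||a'|$ for all $a,a'$,
and (\ref{eq:HS}) follows from (\ref{eq:mink}).

Now replace $T$ by $T\oplus0$ and append an independent Gaussian row $z^*$ to
$Z$. This changes neither $\Gamma$, nor $\nu$, nor the balance. The new diagonal
entry of $\Delta$ is $\langle z,\Gamma z\rangle-1$, so
\begin{equation}\label{eq:zGz}
\|\langle z,\Gamma z\rangle-1\|_p\le C\sqrt{p/\nu}.
\end{equation}
The conditional expectation of $\langle z,\Gamma z\rangle$ given $Z$ is
$\Tr\Gamma$. Its conditional expectation given $Z$ and $z/|z|$ is distributed
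as $n\Gamma_{nn}$, by orthogonal invariance. This proves the first part of
(\ref{eq:Gamma}). Moreover, $\langle z,\Gamma z\rangle\ge|\Gamma|z_0^2$, where
$z_0$ is the component of $z$ along a leading eigenvector of $\Gamma$. It is
standard Gaussian and independent of $\Gamma$, and $\|z_0^2\|_q\ge cq$. Using
(\ref{eq:zGz}) with the exponent $q=\nu/24$, we get
$\|\Gamma\|_p\le\|\Gamma\|_q\le C/\nu$.
\end{proof}

\begin{lemma}\label{lem:op-upper}
Let $(n,\omega,T)$ be balanced and $\nu\ge48p$. Then
\[
\|A\Delta A^*\|_p\le C\Big(\sqrt{\frac p\nu}\,|A||A|_{\HS}+\frac{|A|_{\HS}^2}\nu\Big).
\]
\end{lemma}

\begin{proof}
Let $A\neq0$, and let $m$ be an integer with $p\le m\le\nu/24$. Order an
orthonormal eigenbasis of $A^*A$ by decreasing eigenvalues, and split it into
consecutive groups of size $m$, the last one possibly smaller. Let $\Pi_i$ be
the projections on their spans. Then
$\sum_i|A\Pi_i|^2\le|A|^2+|A|_{\HS}^2/m$. The unit sphere in the range of
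$\Pi_i$ has a $1/4$-net of at most $9^m$ points. Hence $|\Pi_i\Delta\Pi_j|$ is
at most twice the maximum of at most $81^m$ variables
$|\langle a,\Delta a'\rangle|$, and (\ref{eq:HS}) with the exponent $m$ gives
$\|\Pi_i\Delta\Pi_j\|_m\le C\sqrt{m/\nu}$. The operators $A\Pi_i$ have
orthogonal ranges, so
\[
|A\Delta A^*|^2\le\sum_{i,j}|A\Pi_i|^2|A\Pi_j|^2|\Pi_i\Delta\Pi_j|^2 .
\]
By (\ref{eq:mink}), $\|A\Delta A^*\|_p\le C\sqrt{m/\nu}\,(|A|^2+|A|_{\HS}^2/m)$.
Choose $m=\min\{\lfloor\nu/24\rfloor,\lceil p|A|_{\HS}^2/|A|^2\rceil\}$.
\end{proof}

\subsection{Lower bounds}

We begin with the matrix $Y=\Lambda^{-1}Z\Gamma^2Z^*\Lambda^{-1}\ge0$, which
will arise from an integration by parts.

\begin{lemma}\label{lem:Y}
Let $(n,\omega,T)$ be balanced and $\nu\ge C$. Then $\E Y\ge I/(8\nu)$, and
$\|\langle a,Ya'\rangle\|_2\le C/\nu$ for all unit vectors $a,a'$.
\end{lemma}

\begin{proof}
Mark by a tilde the objects built from the same $Z$, from $\widetilde T=T/2$,
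and from $\widetilde\omega=\omega+\Tr(D-\widetilde D)$. The new triple is
balanced. Since $D\Lambda/2\le D-\widetilde D\le D\Lambda$, we have
$\widetilde\nu\ge\widetilde\omega\ge\nu/2$, and the number
$\sigma=2\widetilde\omega-\omega$ lies in $[\nu,2\nu]$. From
$\Gamma-\widetilde\Gamma/2=\sigma\Gamma^2(I+\sigma\Gamma)^{-1}$, the matrix
$Y_0=\Lambda^{-1}(P-\widetilde P/2)\Lambda^{-1}$ satisfies
\[
Y_0\le\sigma Y\le(1+\sigma|\Gamma|)Y_0 .
\]
By (\ref{eq:Delta}), $Y_0=K+\Delta-2K\widetilde\Delta K$, where
$K=(I+T)(2I+T)^{-1}$ lies between $I/2$ and $I$. For large $\nu$,
(\ref{eq:HS}) gives $\E Y_0\ge I/4$ and $\|\langle a,Y_0a\rangle\|_4\le C$,
while $\sigma\|\Gamma\|_4\le C$ by (\ref{eq:Gamma}). This proves the claims for
$a=a'$. The general case follows because $Y\ge0$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $(n,\omega,T)$ be balanced and $\nu\ge C$. Then, for all $u\in\R^l$,
\[
\Var(A\Delta u)\ge\frac c\nu|A|_{\HS}^2|u|^2,\qquad
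\E|A(I-\Delta D)|_{\HS}^2\ge c\,\frac{\omega+\Tr D}\nu|A|_{\HS}^2 .
\]
\end{lemma}

\begin{proof}
Let $a,a'$ be unit vectors, $S=a\otimes a'+a'\otimes a$, and
$f(Z)=\Tr S\Delta=2\langle a,\Delta a'\rangle$. Consider the vector field
$\Xi(Z)=S\Lambda^{-1}Z\Gamma$ on the space of $l\times n$ matrices. All
functions involved are smooth with polynomial growth, so Gaussian integration
by parts gives
\begin{equation}\label{eq:ibp}
\E\,\partial_\Xi f=\E\big((f-\E f)\chi\big),\qquad
\chi=\Tr\Xi Z^*-\operatorname{div}\Xi .
\end{equation}
The derivative of $Z\Gamma$ in a direction $\dot Z$ is
$(I-PT)\dot Z\Gamma-Z\Gamma\dot Z^*TZ\Gamma$. Using (\ref{eq:Delta}), we find
\[
\operatorname{div}\Xi=\Tr\Gamma\,\Tr\big(S(I-\Delta D)\big)-\Tr(SYD),\qquad
\Tr\Xi Z^*=\Tr\big(S(I-\Delta D)\big)+f .
\]
Thus $\chi=f+(1-\Tr\Gamma)\Tr(S(I-\Delta D))+\Tr(SYD)$, and Lemmas
\ref{lem:moments} and \ref{lem:Y} show that $\|\chi\|_2\le C/\sqrt\nu$.

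The derivative of $P$ in a direction $\dot Z$ is the sum of
$(I-PT)\dot Z\Gamma Z^*$ and its transpose. Therefore
\[
\partial_\Xi f=2\Tr(S^2Y)-2\Tr(S\Delta DSY).
\]
Since $\Tr S^2\ge2$, the first term has mean at least $1/(2\nu)$. The last
trace is a sum of four products
$\langle a_1,\Delta Da_2\rangle\langle a_3,Ya_4\rangle$ with
$a_i\in\{a,a'\}$, so its mean is at most $C\nu^{-3/2}$ in absolute value. For
large $\nu$, (\ref{eq:ibp}) and the Cauchy--Schwarz inequality now give
$\Var\langle a,\Delta a'\rangle\ge c/\nu$. Summation over the rows of $A$
proves the first claim.

Applying it to the columns of $D$, we get
$\E|A(I-\Delta D)|_{\HS}^2\ge c|A|_{\HS}^2\Tr D^2/\nu$. The same expectation is
at least $|A|_{\HS}^2/4$, because
$\|\langle a,(I-\Delta D)a\rangle\|_2\ge1-C/\sqrt\nu\ge1/2$ for every unit
vector $a$. Since $\nu+\Tr D^2=\omega+\Tr D$, the second claim follows.
\end{proof}

\begin{lemma}\label{lem:op-lower}
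Let $\omega+\Tr D=n$ and $\nu\ge C$. Then, for every nonrandom operator $A_0$,
\[
\|A\Delta A^*-A_0\|_2\ge c\Big(\frac{|A||A|_{\HS}}{\sqrt\nu}+\frac{|A|_{\HS}^2}\nu\Big).
\]
\end{lemma}

\begin{proof}
Let $v$ be a unit vector with $|A^*v|=|A|$. The square of the left-hand side is
at least $\Var(A\Delta A^*v)$, and Lemma \ref{lem:var} gives the first term.

For the second term, separate the last column, $Z=(Z_-,z)$, and define $P_-$
and $\Delta_-$ from $Z_-$. The triple $(n-1,\omega,T)$ is balanced and has the
same $\nu$. Block inversion gives
$P=P_-+\Gamma_{nn}\,(I-P_-T)z\otimes(I-P_-T)z$, that is,
\[
A\Delta A^*=A\Delta_-A^*+n\Gamma_{nn}\,\xi\otimes\xi,\qquad
\xi=n^{-1/2}A(I-\Delta_-D)z .
\]
Given $Z_-$, the vector $\xi$ is centered Gaussian, with a covariance $S$ of
trace $\tau=|A(I-\Delta_-D)|_{\HS}^2/n$. Lemma \ref{lem:var}, (\ref{eq:HS}),
and $\nu+|D|_{\HS}^2=n$ give
\[
c|A|_{\HS}^2/\nu\le\E\tau\le\|\tau\|_4\le C|A|_{\HS}^2/\nu .
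\]
Let $\xi'$ be a conditionally independent copy of $\xi$. The operator
$\xi\otimes\xi-\xi'\otimes\xi'$ has rank at most two, and its squared
Hilbert--Schmidt norm has the conditional mean $2\tau^2+2\Tr S^2$. Hence
\[
2\|A\Delta_-A^*+\xi\otimes\xi-A_0\|_2\ge\|\xi\otimes\xi-\xi'\otimes\xi'\|_2\ge\E\tau .
\]
By (\ref{eq:gauss}) and (\ref{eq:Gamma}),
$\|(n\Gamma_{nn}-1)\,\xi\otimes\xi\|_2\le C\nu^{-1/2}\|\tau\|_4$, which is at
most $\E\tau/4$ for large $\nu$.
\end{proof}

\section{Convergence of the unbiased square root filter}\label{sec:convergence}

\subsection{The order of the error}

Let $X^{(0)}$ be Gaussian and $N\ge2$. Suppose first that $B$ has finite rank
$l$, and identify its range with $\R^l$. We can write $h=N^{-1/2}B^{1/2}z$ and
$B_N=B^{1/2}SB^{1/2}$, where $S=ZZ^*/N$, the matrix $Z$ has $N-1$ columns, and
$z$ and $Z$ are independent and standard Gaussian. For any $\theta>0$, use the
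notation of Section \ref{sec:lln} for the triple $(N-1,N\theta,\theta T)$. Then
\[
(I+ST)^{-1}S=\theta P,\qquad (I+ST)^{-1}=I-\theta PT=\Lambda(I-\Delta D).
\]
Let $A=L\Lambda$, so that $AA^*=W_\theta$. Lemma \ref{lem:closed} and
(\ref{eq:theta}) give
\begin{equation}\label{eq:rep}
\XN-\XK_\theta=A\Delta u_\theta+N^{-1/2}A(I-\Delta D)z,\qquad
Q_N-Q_\theta=\theta A\Delta A^* .
\end{equation}

Estimates that do not depend on $l$ extend to any $B$. Indeed, project the
vectors $X_i-\mu$ on the first $l$ eigenvectors of $B$. This replaces $T$ by
its compression, whose eigenvalues are no larger and which converges to $T$ in
the trace norm. All nonrandom quantities below converge as $l\to\infty$. By
Lemma \ref{lem:closed}, $\XN$ and $Q_N$ converge almost surely. They are
dominated by a polynomial in $\sum_i|X_i-\mu|$, because
$|(I+B_NG^*G)^{-1}|\le1+|B_N||G|^2$, and so they converge in $L^p$.

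We now choose $\theta$ to balance the triple. Define $\theta\in(0,1)$ and the
\emph{effective ensemble size} $\nu$ by
\begin{equation}\label{eq:fixed}
N\theta+\sum_j\frac{\theta t_j}{1+\theta t_j}=N-1,\qquad
\nu=N-1-\sum_j\Big(\frac{\theta t_j}{1+\theta t_j}\Big)^2 .
\end{equation}
The solution $\theta$ is unique by monotonicity, $\nu$ agrees with its
definition in Section \ref{sec:lln}, and $\nu\ge N\theta\ge N-1-\delta$. The
following theorem is our main result.

\begin{theorem}\label{thm:main}
Let the initial distribution be Gaussian, let $\theta$ and $\nu$ be given by
(\ref{eq:fixed}), and put
\begin{align*}
\mathcal E_X&=|\XK_\theta-\XK|+\sqrt{\frac{(1+J_\theta)\Tr W_\theta}\nu},\\
\mathcal E_Q&=|Q_\theta-Q|+\theta\sqrt{\frac{|W_\theta|\Tr W_\theta}\nu}+\theta\,\frac{\Tr W_\theta}\nu .
\end{align*}
There are absolute constants $c,C>0$ such that, for every linear model, all
data, every time $k\ge0$, and all $N\ge2$ and $p\ge2$ with $\nu\ge Cp$,
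\[
c\,\mathcal E_X\le\|\XN-\XK\|_p\le C\sqrt p\,\mathcal E_X,\qquad
c\,\mathcal E_Q\le\|Q_N-Q\|_p\le C\sqrt p\,\mathcal E_Q .
\]
\end{theorem}

\begin{proof}
We may assume that $B$ has finite rank. Write the first identity in
(\ref{eq:rep}) as
\begin{equation}\label{eq:rep2}
\XN-\XK_\theta=A\Delta(u_\theta-N^{-1/2}Dz)+N^{-1/2}Az .
\end{equation}
Since $|D|\le1$, $|D|_{\HS}^2\le N$, and $p\le\nu\le N$, (\ref{eq:gauss}) gives
$\|Dz\|_p\le C\sqrt N$. Let $\sigma$ be the second term of $\mathcal E_X$.
Applying (\ref{eq:HS}) conditionally on $z$, and (\ref{eq:gauss}) to $Az$, we
obtain
\begin{equation}\label{eq:fluct}
\|\XN-\XK_\theta\|_p\le C\sqrt p\,\sigma .
\end{equation}
This proves the upper bound for the mean. By (\ref{eq:rep}), the independence
of $z$ and $Z$, and Lemma \ref{lem:var},
\[
\|\XN-\XK\|_2^2\ge\Var\XN=\Var(A\Delta u_\theta)+\frac1N\E|A(I-\Delta D)|_{\HS}^2\ge c\sigma^2 .
\]
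Then (\ref{eq:fluct}) with $p=2$ gives
$|\XK_\theta-\XK|\le\|\XN-\XK\|_2+C\sigma\le C\|\XN-\XK\|_2$, and the lower
bound follows.

For the covariance, let $\sigma=\mathcal E_Q-|Q_\theta-Q|$. By (\ref{eq:rep}),
Lemma \ref{lem:op-upper} gives $\|Q_N-Q_\theta\|_p\le C\sqrt p\,\sigma$, and
Lemma \ref{lem:op-lower} gives $\|Q_N-Q\|_2\ge c\sigma$. We conclude in the
same way.
\end{proof}

For large ensembles, the result can be stated in terms of the original Kalman
filter alone. We say that the data are generated by the model if they are
finite dimensional observations of a trajectory started from a copy of
$X^{(0)}$, with centered errors of covariances $R^{(j)}$, and this copy, the
errors, and the ensemble are independent.

\begin{corollary}\label{cor:large}
Let the initial distribution be Gaussian and $N\ge2\delta+Cp$. Then
$\|Q_N-Q\|_p$ lies between $c$ and $C\sqrt p$ times
\[
\sqrt{\frac{|W|\Tr W}N}+\frac{\Tr W+\delta|W|}N .
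\]
If the data are generated by the model, then, with the expectation taken also
over the data,
\[
\E|\XN-\XK|^2\asymp\frac{1+\delta}N\Tr W .
\]
\end{corollary}

\begin{proof}
By (\ref{eq:fixed}), $1+\theta\delta\le N(1-\theta)\le1+\delta$. Hence
$\theta\ge1/2$, $1-\theta\asymp(1+\delta)/N$, and $N/2\le\nu\le N$. From
(\ref{eq:theta}), we get $W\le W_\theta\le4W$, $J/4\le J_\theta\le J$, and
\begin{equation}\label{eq:bias}
(1-\theta)W\le Q-Q_\theta\le2(1-\theta)W,\qquad
\XK-\XK_\theta=(1-\theta)L(I+\theta T)^{-1}u .
\end{equation}
The first claim now follows from Theorem \ref{thm:main}. For data generated by
the model, $y$ is centered with covariance $I+GBG^*$, so $u$ is centered with
covariance $T(I+T)^{-1}\le I$. Thus $\E J=\delta$ and
$\E|\XK-\XK_\theta|^2\le4(1-\theta)^2\Tr W$. Apply Theorem \ref{thm:main} with
$p=2$ conditionally on the data.
\end{proof}

\begin{remark}\rm
Theorem \ref{thm:main} does not require $N>\delta$. Suppose, for example, that
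$t_{2j}\ge\beta t_j$ for all $j$ and some $\beta\in(0,1]$, as for a power law.
If exactly $m$ of the numbers $\theta t_j$ exceed one, then the next $m$ lie in
$(\beta,1]$. So $\nu\ge m\beta/4$ and $N-1\le m+2\nu\le6\nu/\beta$. The theorem
then applies to all $N\ge Cp/\beta$, however large $\delta$ is.
\end{remark}

\begin{remark}\rm
If $B_N$ is multiplied by $\lambda>0$, Theorem \ref{thm:main} and its proof
remain valid with $N\theta/\lambda$ in place of $N\theta$ in (\ref{eq:fixed}),
where now $\theta\in(0,\infty)$. This covers the normalization by $N-1$. If
$N>1+\delta$, the inflation $\lambda=N/(N-1-\delta)$ gives $\theta=1$ and
removes the first terms of $\mathcal E_X$ and $\mathcal E_Q$ at the given time.
\end{remark}

\subsection{Convergence uniform in time}

The operator $T$ increases with $k$. Hence the eigenvalues $t_j$ and the number
$\delta$ increase to limits $t_j^\infty$ and $\delta^\infty$, possibly
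infinite. Let $r$ be the number of indices with $t_j^\infty=\infty$. Then
$\delta^\infty<\infty$ exactly when both $r$ and $\tau=\sum_{j>r}t_j^\infty$
are finite.

\begin{theorem}\label{thm:uniform}
Let the initial distribution be Gaussian and $p\ge2$.

{\rm(a)} If $\delta^\infty<\infty$, then for all $k\ge0$ and all $N>r+2p$,
\[
\|\XN-\XK\|_p\le\const\sqrt{\frac{(1+J)\Tr W}N},\qquad
\big\||Q_N-Q|_{\HS}\big\|_p\le\const\frac{\Tr W}{\sqrt N},
\]
where the constant depends only on $p$, $r$, and $\tau$.

{\rm(b)} For each $r\ge1$, there are a model and data with $\tau=0$ for which,
whenever $2\le N\le r+2p$, neither bound holds with a constant independent
of $k$.

{\rm(c)} If all $M^{(k)}$ are injective, then
\[
\lim_{N\to\infty}\ \sup_{k\ge0}\ \sup_{\langle v,Qv\rangle>0}
\Big\|\frac{\langle v,Q_Nv\rangle}{\langle v,Qv\rangle}-1\Big\|_p=0
\quad\text{if and only if}\quad\delta^\infty<\infty .
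\]
\end{theorem}

\begin{proof}
(a) We may assume that $B$ has finite rank, and we use (\ref{eq:rep}) with
$\theta=1$. For $b>0$, we have $b+\psi(b)\ge N(e^b-1-b)\ge N\phi(b)$. The
$j$th eigenvalue of $I+(e^{-b}-1)D$ is at least $\max\{e^{-b},1/(1+t_j)\}$, so
$b+\psi(-b)\ge N\phi(b)-rb-\tau$. By Lemma \ref{lem:tail} and
$e^b-1\le be^b$, every unit vector $a$ satisfies
\[
\E|\langle a,\Delta a\rangle|^p\le\const\int_0^\infty b^{p-1}
\exp\Big(\frac{(r+2p)b-N\phi(b)}2\Big)\,db .
\]
Since $N$ is an integer above $r+2p$, we have $N-r-2p\ge\epsilon N$ for some
$\epsilon=\epsilon(r,p)>0$. Using $b\le1+\phi(b)$ and (\ref{eq:phi}), we bound
the integral by
$\const\int_0^\infty b^{p-1}e^{-\epsilon N\phi(b)/2}db\le\const N^{-p/2}$.
As in Lemma \ref{lem:moments}, this implies, for arbitrary $A$ and $A'$,
\begin{equation}\label{eq:HS2}
\big\||A\Delta A'|_{\HS}\big\|_p\le\const N^{-1/2}|A|_{\HS}|A'|_{\HS}.
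\end{equation}
Both bounds follow from (\ref{eq:rep}), (\ref{eq:rep2}), and (\ref{eq:gauss}),
since $|D|_{\HS}^2\le r+\tau$.

(b) Let $V=\R^r$, $\mu=b^{(k)}=0$, $B=M^{(k)}=H^{(k)}=R^{(k)}=I$, and
$d^{(k)}=a$, a fixed unit vector. Then $T=kI$, $W=(1+k)^{-2}I$, and $J\le1$.
With $\Delta=(1+k)(I+kB_N)^{-1}(B_N-I)$,
\[
(1+k)^2(Q_N-Q)=\Delta,\qquad (1+k)\,\E(\XN-\XK\mid B_N)=\frac k{1+k}\Delta a .
\]
Let $k\to\infty$. If $N\le r$, then $\langle a,\Delta a\rangle\to-\infty$
almost surely. If $N>r$, the limit is $1-\langle a,B_N^{-1}a\rangle$, which is
distributed as $1-N/\chi^2_{N-r}$ and is not in $L^p$ for $N-r\le2p$. By
Fatou's lemma, $\|\langle a,\Delta a\rangle\|_p\to\infty$ in both cases.

(c) If $\delta^\infty<\infty$, then (\ref{eq:rep}) and (\ref{eq:HS2}) give
$\|\langle v,(Q_N-Q)v\rangle\|_p\le\const\langle v,Wv\rangle/\sqrt N$, and
$W\le Q$. Conversely, if the limit is zero, there is an $N$ with
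$\E Q_N\ge Q/2$ for all $k$. Write $Q=\Phi S_k\Phi^*$ and
$Q_N=\Phi S_{k,N}\Phi^*$ as in Lemma \ref{lem:closed}. The range of $\Phi^*$ is
dense, so $\E S_{k,N}\ge S_k/2$. Now $\Tr GS_kG^*=\delta$, while
$GS_{k,N}G^*=I-(I+GB_NG^*)^{-1}$ has norm at most one and rank at most $N-1$.
Thus $\delta\le2(N-1)$ for all $k$.
\end{proof}

\begin{remark}\rm
In finite dimension, $\delta^\infty<\infty$ for every model. In infinite
dimension, let $M^{(k)}=M$ have essential spectral radius less than one, as a
compact operator does, and let $|(R^{(k)})^{-1/2}H^{(k)}|$ be bounded. Let
$\Pi$ be the Riesz projection of $M$ for the eigenvalues of modulus at least
one, and let $r_0$ be its rank. Since $\sum_j|M^j(I-\Pi)|^2<\infty$, we have
$\langle v,Tv\rangle\le\const\langle v,Bv\rangle$ for all $k$ whenever
$\Pi B^{1/2}v=0$. By the minimax principle, $r\le r_0$ and
$\delta^\infty<\infty$. Neutral modes and unobserved modes are allowed.

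The bounds in (a) are uniformly $O(1/\sqrt N)$ if $\Tr Q$ and $J$ are bounded
in time. Recall that $\E J\le\delta^\infty$ for data generated by the model. If
$J$ is bounded and the Kalman filter is exponentially stable, then $\Tr W$
decays geometrically, and summation over $k$ puts the supremum over time inside
the $L^p$ norms.
\end{remark}

\begin{remark}\rm
Some hypothesis is needed even when $Q$ is bounded. Let $\dim V=\infty$, let
$B$ be injective with a unit eigenvector $a$, and take $M^{(k)}=R^{(k)}=I$ and
$H^{(k)}=I-a\otimes a$. Then $Qa=Ba$ at all times. For a Gaussian ensemble of
any size, $H^{(k)}$ is almost surely injective on the range of $B_N$, and so
$Q_N\to0$ as $k\to\infty$.

Likewise, the condition $\nu\ge Cp$ in Theorem \ref{thm:main} is optimal up to
the value of $C$. In the example from (b) with $N=r+\lfloor2p\rfloor$, we have
$\nu\to\lfloor2p\rfloor-1$, $\mathcal E_X=O(k^{-1})$, and
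$\mathcal E_Q=O(k^{-2})$, so both upper bounds fail for large $k$. We do not
determine the order of the error when $\nu<Cp$.
\end{remark}

\subsection{General initial distributions}

We finish with the consequences of Section \ref{sec:continuity}. In finite
dimension, all moment assumptions below follow from the hypothesis of
\cite[Theorem 6.1]{KM}.

\begin{theorem}\label{thm:general}
Let $p\ge2$.

{\rm(a)} If $X^{(0)}\in L^{2p}$, then $\|\XN-\XK\|_p$ and $\|Q_N-Q\|_p$ are
$O(1/\sqrt N)$ at every time. If $X^{(0)}\notin L^{2p}$, then
$\|Q_N-Q\|_p=\infty$ at time zero for all $N\ge2$.

{\rm(b)} If $\kappa_{2p}<\infty$, then for every model, every time, and all $N$,
\[
\|Q_N-Q\|_p\le\const(p,\kappa_{2p})\sqrt{\frac{1+\delta}N}\,\Tr Q .
\]

{\rm(c)} Let $\kappa_q<\infty$ for all $q$. The small ball condition
(\ref{eq:sb}) holds if and only if there is a constant, depending only on $p$
and the initial distribution, such that for every model, all data, and every
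time,
\[
\|\XN-\XK\|_p\le\const\sqrt{\frac{(1+\delta)(1+J)\Tr W}N}
\quad\text{whenever }N\ge\const\,(1+\delta).
\]
\end{theorem}

\begin{proof}
(a) Combine Lemma \ref{lem:pointwise}, the bound $\gamma\le1+t_1$, and the
first inequality in (\ref{eq:eps}). For the converse, use
$|B_N|\ge|X_1-X_2|^2/(2N)$.

(b) We have $\PP(\gamma>6)^{1/p}\le\const\sqrt{(1+\delta)/N}$, by Lemma
\ref{lem:gamma-tail} if it applies and trivially otherwise. Now use Lemma
\ref{lem:pointwise} and (\ref{eq:eps}).

(c) Under (\ref{eq:sb}), the bound follows from Lemma \ref{lem:pointwise}, the
Cauchy--Schwarz inequality, and Lemma \ref{lem:gamma-moment} and (\ref{eq:eps})
with the exponent $2p$. Conversely, let $\langle v,Bv\rangle=1$, and let $a$ be
a unit vector. Take $k=1$, $M^{(1)}=a\otimes v$,
$H^{(1)}=\langle a,\cdot\rangle$, and $R^{(1)}=1/t$. Then $\delta<1$ and
$\Tr W=(1+t)^{-2}$. Also $w=\beta v$ and $J=\beta^2$, where $\beta\in\R$ can be
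prescribed by the choice of the datum. With $S=\langle v,B_Nv\rangle$,
(\ref{eq:diff}) reads
\[
\XN-\XK=\frac{\langle v,h\rangle+(S-1)\beta}{1+tS}\,a .
\]
Fix an $N$ for which the assumed bound holds whenever $\delta<1$. Let
$\beta\to\infty$ and then $t\to\infty$. By Fatou's lemma,
$\|1-1/S\|_p\le\const$, uniformly in $v$. If all $\langle v,X_i\rangle$ lie
within $s$ of a point $x$, then $S\le s^2$. Hence
$\PP(|\langle v,X^{(0)}\rangle-x|\le s)^N\le\const s^{2p}$, which is
(\ref{eq:sb}).
\end{proof}

\begin{remark}\rm
The factor $\sqrt{1+\delta}$ in (b) and (c) cannot be replaced by one of
smaller order. Take $X^{(0)}$ standard Gaussian in $\R^l$, a unit vector $a$,
$b^{(1)}=b^{(2)}=0$, $M^{(1)}=H^{(1)}=R^{(1)}=I$, $d^{(1)}=a$,
$M^{(2)}=a\otimes a$, and $H^{(2)}=0$. At time $2$, we have $\delta=l/2$,
$Q=2W=a\otimes a/2$, and $u=a/2$. By Theorem \ref{thm:main} and
(\ref{eq:bias}), both errors are at least $c\delta/N$ for $N\ge2\delta+Cp$.
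They do not tend to zero when $l\to\infty$ with $N/\delta$ fixed and large.
\end{remark}

\end{document}
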